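\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\Sel}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title{Split, widen, or neither?\\ The optimal trade-off between choosing winners and covering them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized methods for selective inference accept a worse selection in exchange for narrower confidence intervals. We determine the best possible exchange in the winner's curse problem, where $k$ of $n$ independent Gaussian observations are selected and $n/k\to\infty$. Optimizing over \emph{all} selection rules and \emph{all} confidence sets, we obtain the exact asymptotic frontier between worst-case expected regret and worst-case expected width, under both conditional and unconditional coverage. On this scale, inference is almost free. One can select with asymptotically minimax regret and report conditionally valid intervals whose expected width is at most $1.079\ldots$ times that of the classical interval, and this constant cannot be improved. At the same regret, the width is unbounded for data thinning, for every interval that follows Gaussian or non-randomized selection of a single winner, and for every infer-and-widen interval. The frontier is attained by data fission with a new family of noise distributions.
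\end{abstract}

\noindent\emph{Keywords:} selective inference, winner's curse, data fission, optimal randomization, minimax regret.

\section{Introduction}

An analyst who picks the most promising candidates from a data set, and then reports how good they are, has two goals. The chosen candidates should be nearly the best, and their confidence intervals should be narrow. The goals conflict. A choice that ignores the data permits the classical interval, whereas choosing the largest observations biases them upward.

We study this conflict in the model
\begin{equation}\label{eq:model}
Y=\mu+Z,\qquad Z\sim N_n(0,\mathbf I_n),\qquad \mu\in\RR^n .
\end{equation}
Any known common variance reduces to this case by scaling. A \emph{procedure} uses $Y$ and independent randomization to select a set $\Sel\subset\{1,\dots,n\}$ of size $k$, and to report a measurable confidence set $\CI_i$ for each $i\in\Sel$. Let $I$ be drawn uniformly from $\Sel$, and fix $\alpha\in(0,1)$. The procedure has \emph{unconditional coverage} if
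\begin{equation}\label{eq:uncond}
\PP_\mu(\mu_I\notin\CI_I)\le\alpha\quad\text{for all }\mu .
\end{equation}
For $k>1$, this is control of the false coverage rate \cite{BY}. It has the stronger property of \emph{conditional coverage} \cite{FST} if
\begin{equation}\label{eq:cond}
\PP_\mu(\mu_I\notin\CI_I\mid \Sel,I)\le\alpha\quad\text{for all }\mu .
\end{equation}

\subsection{Existing approaches}

Perry, Xu, McGough and Witten \cite{PXMW} use the term \emph{infer-and-widen} for methods that keep the classical midpoint and enlarge the critical value. Examples are simultaneous inference \cite{PoSI}, locally simultaneous inference \cite{ZF24} and algorithmic stability \cite{ZJ}. Holding the selection rule fixed, they find in simulations that other methods often give narrower intervals. Sometimes these are narrower even than an ``oracle'' infer-and-widen interval that knows $\mu$.

One alternative is to select the largest observations and condition on having done so. The resulting intervals can have infinite expected width \cite{KL21}. The hybrid method \cite{AKM} and the zoom correction \cite{ZF25} avoid this by asking only for unconditional coverage.

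Another alternative is to randomize the selection \cite{TT}. Data thinning \cite{RY,NDGW} adds Gaussian noise in order to create independent training and test data. Data carving \cite{FST,TT} reuses the information that selection leaves over, and with Gaussian noise its intervals are never wider than those of thinning \cite{KL20}. Data fission \cite{LDWR} conditions on a noisy copy of the data; a version with Laplace noise is derived in \cite{PXMW}. See \cite{NPW} for a review.

Closest to our question is the work of Bakshi, Gao, Gao and Panigrahi \cite{BGGP}. They select $k$ winners by an exponential mechanism calibrated to an empirical regret budget, derive conditionally valid intervals, and compare widths numerically. Trade-offs between regret and inference are also studied for bandits \cite{SW}, but there the conflict concerns where to sample, not how to reuse a fixed data set. To our knowledge, no previous work determines which combinations of expected regret and width are possible in \eqref{eq:model}, or which randomization attains them.

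\subsection{Contributions and organization}

We answer both questions in the limit $n/k\to\infty$. Section~\ref{sec:formal} formalizes the trade-off. Section~\ref{sec:frontier} gives the exact frontier, which has a closed form under conditional coverage. Section~\ref{sec:why} describes an optimal procedure and the matching least favorable prior. Section~\ref{sec:limits} proves that neither Gaussian randomization nor infer-and-widen can reach the frontier. The result for infer-and-widen covers the oracle interval and arbitrary families of contrasts. Section~\ref{sec:disc} discusses the scope of the results. Proofs are in the appendices.

\section{Formalizing the trade-off}\label{sec:formal}

Throughout, $k=k_n$ is any sequence with $n/k\to\infty$, and
\[
b:=\sqrt{2\log(n/k)}.
\]
We write $\varphi$ and $\bar\Phi$ for the standard normal density and survival function, and define $z$ by $2\bar\Phi(z)=\alpha$. Let $\bar\mu$ be the average of the $k$ largest entries of $\mu$. The \emph{regret} and the \emph{relative width} of a procedure are
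\[
R(\mu):=\bar\mu-\EE_\mu[\mu_I],\qquad W(\mu):=\frac{\EE_\mu|\CI_I|}{2z},
\]
where $|\cdot|$ is Lebesgue measure. The classical interval $[Y_i\pm z]$, which is not valid after selection, has $W=1$.

The natural unit of regret is $b$. For any selection rule, $e^{b\,\EE Z_I}\le\EE e^{bZ_I}\le(n/k)e^{b^2/2}=e^{b^2}$. Selecting the $k$ largest observations therefore gives $R(\mu)\le\EE Z_I\le b$. No rule has worst-case regret below $(1-o(1))b$; this follows from Proposition~\ref{prop:lower} below.

\begin{definition}
A pair $(\rho,\omega)\in[0,\infty)^2$ is \emph{conditionally achievable} if there is a sequence of procedures, each satisfying \eqref{eq:cond}, with
\[
\limsup_{n\to\infty}\ \sup_\mu R(\mu)/b\le\rho
\qquad\text{and}\qquad
\limsup_{n\to\infty}\ \sup_\mu W(\mu)\le\omega .
\]
It is \emph{unconditionally achievable} if the same holds with \eqref{eq:uncond} in place of \eqref{eq:cond}.
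\end{definition}

Coverage is thus required exactly, for every $n$ and $\mu$. Only the regret and the width are assessed asymptotically.

Data thinning provides a benchmark. For $s>0$ and independent $\zeta\sim N_n(0,\mathbf I_n)$, it selects the $k$ largest entries of $Y+s\zeta$ and reports $[Y_i-\zeta_i/s\pm z\sqrt{1+s^{-2}}]$. It achieves $\rho=\sqrt{1+s^2}$ and
\begin{equation}\label{eq:thin}
\omega=\rho/\sqrt{\rho^2-1}.
\end{equation}
This width diverges as the regret approaches the minimax value $\rho=1$.

\section{The regret--width frontier}\label{sec:frontier}

Our main result shows that the divergence can be avoided.

\begin{theorem}[The frontier under conditional coverage]\label{thm:cond}
The pair $(\rho,\omega)$ is conditionally achievable if and only if $\rho\ge1$ and
\begin{equation}\label{eq:frontier}
\omega\ \ge\ \omega^*(\rho):=\sup_{0<u<1}\frac{1-\rho\sqrt{1-u^2+2u\log u}}{\sqrt u}.
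\end{equation}
The function $\omega^*$ is finite on $[1,\infty)$, including at $\rho=1$. As $\rho\to\infty$, $\omega^*(\rho)=1+(1+o(1))/(18\rho^2)$.
\end{theorem}

The frontier depends neither on $\alpha$ nor on the sequence $k_n$. Table~\ref{tab} evaluates it numerically. At $\rho=1$ the supremum is attained near $u=0.57$ and equals $1.079\ldots$. Thus \emph{asymptotically minimax selection is compatible with conditionally valid intervals that are, on average, less than $8\%$ wider than the classical ones}.

The gain persists for large $\rho$, where \eqref{eq:thin} equals $1+(1+o(1))/(2\rho^2)$. For the same small excess width, data thinning incurs three times the necessary regret.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
Regret relative to minimax, $\rho$ & $1$ & $1.1$ & $1.25$ & $1.5$ & $2$\\
\hline
Optimal, $\omega^*(\rho)$ & $1.079$ & $1.060$ & $1.043$ & $1.028$ & $1.015$\\
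Data thinning, \eqref{eq:thin} & $\infty$ & $2.400$ & $1.667$ & $1.342$ & $1.155$\\
Infer-and-widen, $k=1$ (Proposition~\ref{prop:iw}) & $\infty$ & $\infty$ & $\infty$ & $\infty$ & $\infty$\\
\hline
\end{tabular}
\caption{Limiting worst-case expected width, relative to the classical interval.}\label{tab}
\end{table}

To describe the unconditional frontier, we need some notation. A \emph{precision profile} is a nondecreasing function $p:[0,\infty)\to[0,\infty]$. Define
\begin{equation}\label{eq:F}
F_p(d):=\frac{d^2}{2}-\int_0^d(d-x)\,p(x)\,dx,\qquad A(p):=\sup_{d\ge0}F_p(d).
\end{equation}
Let $G:(0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $G(0+)=0$. We think of $G(\tau)$ as the cost of inference with standard error $\tau$. With $\inf\emptyset=\infty$, put
\begin{equation}\label{eq:C}
p_c(d):=\inf\{p>0:\ d+G(p^{-1/2})\le c\},\qquad C(G):=\sup\{c>0:\ A(p_c)\le\tfrac12\}.
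\end{equation}
For $\lambda>0$ and $\kappa\ge0$, the costs that we need are
\begin{equation}\label{eq:G}
G_\lambda(\tau):=\lambda\tau,\qquad
G_{\lambda,\kappa}(\tau):=\min_{t\ge0}\{\lambda t\tau/z+2\kappa\bar\Phi(t)\}.
\end{equation}

\begin{theorem}[The frontier under unconditional coverage]\label{thm:uncond}
The pair $(\rho,\omega)$ is unconditionally achievable if and only if $\rho\ge1$ and
\[
\omega\ \ge\ \omega_\alpha^*(\rho):=\sup_{\lambda,\kappa>0}\frac{C(G_{\lambda,\kappa})-\rho-\kappa\alpha}{\lambda}.
\]
Moreover, $1\le\omega_\alpha^*(\rho)\le\omega^*(\rho)$ for all $\rho\ge1$.
\end{theorem}

In particular, when the selection rule may be chosen freely, insisting on conditional coverage increases the worst-case width by a factor of at most $\omega^*(1)$.

\section{Optimal noise and the least favorable prior}\label{sec:why}

Both theorems follow from the next two propositions.

\begin{proposition}[A lower bound for all procedures]\label{prop:lower}
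Let $\lambda>0$ and $\kappa\ge0$. Every sequence of procedures satisfies
\begin{equation}\label{eq:lowerU}
\liminf_{n\to\infty}\Big\{\sup_\mu R(\mu)/b+\lambda\sup_\mu W(\mu)+\kappa\sup_\mu\PP_\mu(\mu_I\notin\CI_I)\Big\}\ge C(G_{\lambda,\kappa}).
\end{equation}
If the procedures have conditional coverage, then also
\begin{equation}\label{eq:lowerC}
\liminf_{n\to\infty}\Big\{\sup_\mu R(\mu)/b+\lambda\sup_\mu W(\mu)\Big\}\ge C(G_\lambda).
\end{equation}
\end{proposition}

For $\kappa=0$ we have $G_{\lambda,0}\equiv0$, $A(p_c)=c^2/2$ and $C(G_{\lambda,0})=1$. Applying \eqref{eq:lowerU} with empty confidence sets gives the minimax regret bound quoted in Section~\ref{sec:formal}.

\begin{proposition}[The lower bound is attained]\label{prop:upper}
Let $\rho,\omega\ge0$. If $\rho+\lambda\omega\ge C(G_\lambda)$ for all $\lambda>0$, then $(\rho,\omega)$ is conditionally achievable. If $\rho+\lambda\omega+\kappa\alpha\ge C(G_{\lambda,\kappa})$ for all $\lambda,\kappa>0$, then $(\rho,\omega)$ is unconditionally achievable.
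\end{proposition}

The rest of this section explains the two constructions informally, in the conditional case. Box~1 outlines the procedure, and Appendix~\ref{app:upper} specifies it in full.

\begin{center}
\fbox{\parbox{0.93\linewidth}{\textbf{Box 1:} \emph{Data fission with optimized noise.}
\begin{enumerate}
\item Draw a function $\psi$ from a fixed menu, with probabilities that vary slowly with $Y$.
\item Draw $\zeta_1,\dots,\zeta_n$ independently from the density proportional to $\exp\{-b^2\psi(\zeta/b)\}$. Select the $k$ largest scores $Y_i+\zeta_i$.
\item For each selected $i$, report $\big[\,Y_i-b\,\psi'(\zeta_i/b)\ \pm\ z\sqrt{1+\psi''(\zeta_i/b)}\,\big]$.
\end{enumerate}}}
\end{center}

\subsection{The noise}

As in data fission \cite{LDWR,PXMW}, we condition on the scores. Write $\zeta_i=bx$. The conditional law of $Y_i$ is then nearly Gaussian, and the error of the midpoint in Step~3 is nearly $N(0,1+\psi''(x))$. It follows that the score of $i$ exceeds $\mu_i$ by about $b\{x+\psi'(x)\}$. This excess controls the regret.

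If $\psi$ exceeds $1/2$ from $x_1$ onward, then only $o(k)$ candidates receive noise larger than $bx_1$. We therefore make the combined cost of regret and width constant on $[0,x_1]$:
\[
x+\psi'(x)+\lambda\sqrt{1+\psi''(x)}=c,\qquad\psi(0)=\psi'(0)=0 .
\]
The solution is
\begin{equation}\label{eq:psi}
\psi(x)=cx-\lambda^2\log\Big(1+\frac{cx}{\lambda^2}\Big)-\frac{x^2}{2},\qquad0\le x\le c-\lambda^2/c,
\end{equation}
and it exceeds $1/2$ somewhere exactly when $c>C(G_\lambda)$.

On this range, the noise density is a shifted gamma density \emph{divided} by a Gaussian density. Unlike Gaussian and Laplace densities, it is not log-concave. Winners that needed little noise contribute little regret and receive wide intervals. Winners that needed a great deal of noise have $\psi''<0$, and receive intervals narrower than the classical one.

A single $\psi$ controls only $R(\mu)/b+\lambda W(\mu)$. Step~1 adapts $\lambda$ to the data in order to control the two terms separately. Its probabilities vary so slowly that inference is asymptotically unaffected, in the spirit of algorithmic stability \cite{ZJ}.

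\subsection{The prior}

The lower bound uses the familiar fact that selection does not alter a posterior distribution \cite{Dawid}. We place roughly $ke^{b^2F_p(d)}$ means at distance $bd$ below the best. This requires fewer than $n$ candidates when $A(p)<1/2$. An observation whose posterior is centered at that depth has posterior precision about $1-F_p''(d)=p(d)$. For $p=p_c$, every available candidate therefore carries a combined cost of at least about $c$.

The two constructions are dual. Under this prior, the observations at distance $bx$ below the top have density roughly proportional to $e^{b^2\psi(x)}$, the reciprocal of the noise density. The midpoint and standard error in Box~1 then have the form of Tweedie's formulas \cite{Efron} for the posterior mean and standard deviation.

\section{The limits of Gaussian noise and of infer-and-widen}\label{sec:limits}

Data thinning discards information, so one might hope to improve on \eqref{eq:thin} by keeping the Gaussian noise and using a better interval. In the worst case, this is impossible.

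\begin{proposition}[Rules whose regret is bounded with high probability]\label{prop:tail}
Let $k=1$ and $\rho\ge1$. Suppose that $\sup_\mu\PP_\mu(\bar\mu-\mu_I>\rho'b)\to0$ for every $\rho'>\rho$. If \eqref{eq:uncond} holds, then
\[
\liminf_{n\to\infty}\ \sup_\mu W(\mu)\ge\rho/\sqrt{\rho^2-1},
\]
where the right side is $\infty$ for $\rho=1$.
\end{proposition}

Consider the rule that maximizes $Y_i+s\zeta_i$, with $\zeta$ standard Gaussian. Its shortfall $\bar\mu-\mu_I$ is at most $\max_i(Z_i+s\zeta_i)-(Z_{i^*}+s\zeta_{i^*})$, where $i^*$ is a best index. Hence Proposition~\ref{prop:tail} applies with $\rho=\sqrt{1+s^2}$. No interval, including that of data carving, improves on the limiting worst-case width of thinning for this rule. Taking $s=0$ shows that every valid interval for the non-randomized winner has unbounded worst-case width.

For infer-and-widen, no choice of noise helps, and this is not special to the winner's curse. Let $\mathcal T$ be any finite set of unit vectors in $\RR^n$, with Gaussian width $w:=\EE\max_{e\in\mathcal T}e^\top Z>0$. The coordinate vectors give the winner's curse. The normalized columns of a design matrix, taken with both signs, give the maximal contrasts of \cite{ZJ,PXMW}.

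\begin{proposition}[A lower bound for the oracle infer-and-widen interval]\label{prop:iw}
Under \eqref{eq:model}, let $\hat e\in\mathcal T$ be any randomized selection with $\EE_\mu[\max_{e\in\mathcal T}e^\top\mu-\hat e^\top\mu]\le R_0$ for all $\mu$, where $R_0>0$. Suppose that $[\hat e^\top Y\pm\Delta]$ covers $\hat e^\top\mu$ with probability at least $1-\alpha$ for all $\mu$. Here $\Delta\ge0$ may depend on $Y$, on the randomization, and on $\mu$ itself. Then
\[
\sup_\mu\EE_\mu[2\Delta]\ \ge\ \frac{(1-\alpha)^2w^2}{2R_0}-2 .
\]
\end{proposition}

For every $\mathcal T$, data thinning with $s=1$ has regret at most $\sqrt2\,w$ and width $2\sqrt2\,z$. With the same regret guarantee, infer-and-widen is wider by a factor of order $w$ as $w\to\infty$. For the winner's curse, $w=(1+o(1))\sqrt{2\log n}$.

\section{Discussion}\label{sec:disc}

We treated selection and inference as a single design problem, and reached three conclusions.
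\begin{enumerate}
\item Selection and inference need not divide a fixed budget of information. Asymptotically minimax regret is compatible with an expected width about $8\%$ above the classical one.
\item The shape of the noise matters, and not only its scale. Gaussian noise cannot attain the frontier, whatever interval follows it.
\item Once the selection rule is optimized, conditional coverage costs little. Keeping the classical midpoint costs an unbounded factor.
\end{enumerate}

The results have limitations. The frontier is a limit in $\log(n/k)$, and we make no claim about the performance of our construction for moderate $n$. Both criteria are worst-case, so at a particular $\mu$ the non-randomized rule may have much smaller regret. Both are also expectations. By Proposition~\ref{prop:tail}, for $k=1$ the improvement over thinning disappears if the regret bound must hold with probability tending to one.

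Finally, Theorems~\ref{thm:cond} and~\ref{thm:uncond} use the independence of the coordinates. We do not know whether minimax regret and bounded width are compatible for every family of correlated contrasts.

\appendix

\section{Preliminaries}\label{app:prelim}

\begin{lemma}[Local Gaussian approximation]\label{lem:laplace}
Fix $K\ge1$ and a nondecreasing function $\varpi$ with $\varpi(0+)=0$. Let $V$ have density proportional to $\Lambda e^{-H}$ on $\RR$, and let $t:\RR\to[0,K]$. Suppose that $1/K\le H''\le K$ and that, for all $y,y'$,
\[
|H''(y)-H''(y')|+|t(y)-t(y')|\le\varpi(|y-y'|/b),\qquad|\log\Lambda(y)-\log\Lambda(y')|\le K|y-y'|/b .
\]
Let $y^*$ minimize $H$. Then, as $b\to\infty$, uniformly over such $(\Lambda,H,t)$:
\begin{enumerate}
\item[(a)] the law of $V$ is within $o(1)$ of $N(y^*,1/H''(y^*))$ in total variation;
\item[(b)] $\EE|V-y^*|=O(1)$ and $\EE|H'(V)|=O(1)$;
\item[(c)] $\PP\big(|H'(V)|>t(V)\sqrt{H''(V)}\big)=\EE[2\bar\Phi(t(V))]+o(1)$.
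\end{enumerate}
\end{lemma}

\begin{proof}
The density of $V-y^*$ is proportional to
\[
g(u):=\frac{\Lambda(y^*+u)}{\Lambda(y^*)}\,e^{H(y^*)-H(y^*+u)}.
\]
By Taylor's theorem, $g(u)-e^{-H''(y^*)u^2/2}\to0$ uniformly for bounded $u$. For $b\ge1$, we also have $g(u)\le e^{K|u|-u^2/(2K)}$. Dominated convergence gives (a) and the first part of (b). The second part follows from $|H'(y)|\le K|y-y^*|$.

Uniformly for bounded $u$, we have $H'(y^*+u)=H''(y^*)u+o(1)$, $H''(y^*+u)=H''(y^*)+o(1)$ and $t(y^*+u)=t(y^*)+o(1)$. By (a), both sides of (c) therefore equal $2\bar\Phi(t(y^*))+o(1)$.
\end{proof}

The following facts about \eqref{eq:C} are immediate from the continuity and monotonicity of $G$.
\begin{enumerate}
\item[(P1)] The function $p_c$ is a precision profile. It is finite on $[0,c)$ and infinite on $(c,\infty)$.
\item[(P2)] We have $p_c(d)<1$ if $d<c-G(1)$, and $p_c(d)\ge1$ if $d>c-G(1)$.
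\item[(P3)] Let $0<p<\infty$. If $p\ge p_c(d)$, then $d+G(p^{-1/2})\le c$. If $p\le p_c(d)$, then $d+G(p^{-1/2})\ge c$.
\end{enumerate}
The map $c\mapsto A(p_c)$ is nondecreasing. For $c>G(1)$, (P2) gives $F_{p_c}'\le c-G(1)$ on $[0,c)$, so that $A(p_c)\le c\,(c-G(1))$. Hence
\begin{equation}\label{eq:CG1}
C(G)>G(1).
\end{equation}

Call a profile $q$ \emph{regular} if it is finite and continuous, $0<q(0)<1$, and $q$ equals a constant larger than $1$ for all large $d$. For such $q$, set $q(d):=q(0)$ for $d<0$, and let $h(d):=\int_0^dq$. Then $h$ is an increasing bijection of $\RR$. We extend $F_q$ to $\RR$ by the formula $F_q(d)=d^2/2-\int_0^dh$.

Among sets of a given measure, a centered interval has the largest Gaussian probability. Thus, if $V$ is Gaussian with variance $\tau^2$, every measurable set $B$ satisfies
\begin{equation}\label{eq:NP}
\lambda|B|/(2z)+\kappa\,\PP(V\notin B)\ge G_{\lambda,\kappa}(\tau).
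\end{equation}
For $\kappa>0$, the minimizer in \eqref{eq:G} is
\begin{equation}\label{eq:t}
t=\Big(2\max\Big\{0,\ \log\frac{2\kappa z\varphi(0)}{\lambda\tau}\Big\}\Big)^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:kappa}
G_{\lambda,\kappa}(\tau)=\lambda\tau+\kappa\alpha\qquad\text{when }\kappa=\frac{\lambda\tau}{2z\varphi(z)}.
\end{equation}

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

\begin{lemma}[The prior]\label{lem:prior}
Let $q$ be regular. Let $\epsilon,\delta,d_0,L>0$ satisfy
\begin{equation}\label{eq:priorcond}
F_q(\delta)>\epsilon,\qquad d_0h(d_0)<\epsilon,\qquad A(q)<\tfrac12+\epsilon .
\end{equation}
Put $n':=\lfloor k\,e^{b^2(A(q)-\epsilon)}\rfloor$, which is $o(n)$. Let $\mu_i=-bd_i$, where $d_1,\dots,d_{n'}$ are independent with density proportional to $e^{b^2F_q}$ on $[0,\infty)$, and $d_i=L$ for $i>n'$. Define $D_i:=h^{-1}(-Y_i/b)$. Let $\mathcal F$ be generated by $Y$, the randomization of the procedure, and $I$. Then the following hold, uniformly over procedures.
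\begin{enumerate}
\item[(a)] For large $n$ we have $\bar\mu\ge-bL$. Moreover, $\PP(\bar\mu<-b\delta)\to0$.
\item[(b)] $\PP(I\le n',\ D_I\le d_0)\to0$.
\item[(c)] Uniformly on the event $E:=\{I\le n',\ D_I>d_0\}$, the law of $\mu_I$ given $\mathcal F$ is within $o(1)$ of $N(-bD_I,1/q(D_I))$ in total variation, and $\EE[\,|d_I-D_I|\mid\mathcal F]=O(1/b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F_q$ is continuous and tends to $-\infty$ quadratically as $d\to\infty$. Laplace's principle therefore gives $\int_0^\infty e^{b^2F_q}=e^{b^2(A(q)+o(1))}$.

(a) The first claim holds because $n-n'\ge k$ for large $n$. The number of $i\le n'$ with $d_i\le\delta$ is binomial, with mean at least $k\,e^{b^2(F_q(\delta)-\epsilon+o(1))}$. By Chebyshev's inequality, it exceeds $k$ with probability tending to one.

(b) Put $x_0:=h(d_0)$, so that $D_i\le d_0$ if and only if $Y_i\ge-bx_0$. Given $d_i=d$, this event has probability at most $e^{-b^2(d-x_0)_+^2/2}$. For every $d\ge0$,
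\[
F_q(d)-\tfrac12(d-x_0)_+^2\le\int_0^d\{x_0-h(u)\}\,du\le d_0x_0 .
\]
By Laplace's principle, $\PP(D_1\le d_0)\le e^{b^2(d_0x_0-A(q)+o(1))}$. Hence
\[
\PP(I\le n',\ D_I\le d_0)\le\frac{n'}{k}\,\PP(D_1\le d_0)\le e^{b^2(d_0x_0-\epsilon+o(1))}\to0 .
\]

(c) Given $Y$, the randomization and $I$ are independent of $\mu$. On $\{I=i\}$ with $i\le n'$, the conditional density of $\mu_I$ is therefore proportional to $e^{-H(y)}\one\{y\le0\}$, where
\[
H(y)=\tfrac12(Y_i-y)^2-b^2F_q(-y/b).
\]
We have $H'(y)=-Y_i-b\,h(-y/b)$ and $H''(y)=q(-y/b)$, so $H$ is minimized at $-bD_i$. Apply Lemma~\ref{lem:laplace} with $\Lambda\equiv1$ to the untruncated density. On $E$ the minimizer is below $-bd_0$, so by Markov's inequality the truncation removes mass $O(1/b)$.
\end{proof}

Let $G=G_{\lambda,\kappa}$ for \eqref{eq:lowerU}, and $G=G_\lambda$ for \eqref{eq:lowerC}. By \eqref{eq:CG1}, we may fix $c\in(G(1),C(G))$ and $\delta>0$ with $2\delta<c-G(1)$. Write $p=p_c$, so that $A(p)\le1/2$ and $p(2\delta)<1$.

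\medskip\noindent\emph{Step 1: choice of profile.} Put $\epsilon:=(1-p(2\delta))\delta^2/4$. For $K>2$, define
\[
q(d):=\max\Big\{\frac1K,\ \frac1\delta\int_d^{d+\delta}\min\{p(x),K\}\,dx\Big\}.
\]
This profile is regular, and equals $K$ on $[c,\infty)$. We verify \eqref{eq:priorcond} for large $K$.

First, $q\le\max\{1/K,p(2\delta)\}$ on $[0,\delta]$, which gives $F_q(\delta)>\epsilon$.

Second, $q\ge\min\{p,K\}$, so $A(q)\le A(\min\{p,K\})$. The functions $F_{\min\{p,K\}}$ are continuous, attain their maxima in $[0,2c]$, and decrease pointwise to $F_p$ as $K\to\infty$. By compactness, their maxima decrease to $A(p)$. Hence $A(q)<1/2+\epsilon$ for large $K$.

Third, let $d'$ be the largest $d\ge0$ with $q(d)=1/K$, or $d'=0$ if there is none. Then $d'h(d')\le c^2/K<\epsilon$ for large $K$. By continuity, there is $d_0>d'$ with $d_0h(d_0)<\epsilon$.

Fix such $K$ and $d_0$. For $d>d_0$ we have $q(d)\le p(d+\delta)$, so (P3) gives
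\begin{equation}\label{eq:level}
d+G(q(d)^{-1/2})\ge c-\delta\qquad\text{for all }d>d_0 .
\end{equation}

\noindent\emph{Step 2: the Bayes risk.} Use the prior of Lemma~\ref{lem:prior} with $L=c$. Write $M:=\one\{\mu_I\notin\CI_I\}$. For \eqref{eq:lowerU}, define
\[
\ell:=\lambda|\CI_I|/(2z)+\kappa M .
\]
For \eqref{eq:lowerC}, define instead
\[
\ell:=\lambda|\CI_I|/(2z)+\one\{I\le n'\}\,\kappa(d_I)\,(M-\alpha),\qquad\kappa(d):=\frac{\lambda\,q(d)^{-1/2}}{2z\varphi(z)} .
\]
For fixed $\mu$, the coefficient of $M-\alpha$ is a nonnegative function of $I$. Conditional coverage therefore gives $\EE\ell\le\lambda\sup_\mu W(\mu)$ in the second case.

In both cases we claim that, uniformly on $E$,
\[
\EE[d_I+\ell\mid\mathcal F]\ \ge\ D_I+G(q(D_I)^{-1/2})-o(1)\ \ge\ c-\delta-o(1).
\]
In the first case, the first inequality follows from Lemma~\ref{lem:prior}(c) and \eqref{eq:NP}. In the second case, $\kappa(\cdot)$ is bounded and uniformly continuous. We may thus replace $\kappa(d_I)$ by $\kappa(D_I)$ at a cost of $o(1)$, and then apply \eqref{eq:NP} and \eqref{eq:kappa}. The second inequality is \eqref{eq:level}.

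On $\{I>n'\}$ we have $d_I+\ell\ge c$. The remaining event has vanishing probability by Lemma~\ref{lem:prior}(b), and $d_I+\ell$ is bounded below by a constant. Thus $\EE[d_I+\ell]\ge c-\delta-o(1)$. By Lemma~\ref{lem:prior}(a),
\[
\sup_\mu R(\mu)/b\ \ge\ \EE\bar\mu/b+\EE d_I\ \ge\ \EE d_I-\delta-o(1).
\]
The left side of \eqref{eq:lowerU} or \eqref{eq:lowerC} is therefore at least $c-2\delta$. Let $\delta\downarrow0$, and then $c\uparrow C(G)$. \qed

\section{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

\begin{lemma}[The noise]\label{lem:noise}
If $c>C(G)$, then there are $x_1>0$ and $\psi\in C^2(\RR)$ with the following properties.
\begin{enumerate}
\item[(a)] $\psi(0)=\psi'(0)=0$, $\psi'>0$ on $(0,\infty)$, and $\inf\psi''>-1$. Moreover, $\psi''$ is a positive constant on $(-\infty,0]$, and equals $1$ for all large $x$.
\item[(b)] $\psi(x_1)>1/2$.
\item[(c)] $x+\psi'(x)+G\big(\sqrt{1+\psi''(x)}\big)\le c$ for $0\le x\le x_1$.
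\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c'\in(C(G),c)$ and write $p=p_{c'}$, so that $A(p)>1/2$. The function $F_p$ is left-continuous at $c'$ and equals $-\infty$ beyond it. Hence $F_p(d_1)>1/2$ for some $d_1<c'$.

On $[0,d_1]$, put $q(d):=s+s^{-1}\int_d^{d+s}p$. For small $s>0$, this function is finite, continuous, positive, nondecreasing, and at least $p$. By bounded convergence, $F_q(d_1)>1/2$ when $s$ is small enough. This forces $q(0)<1$. Extend $q$ to a regular profile that rises so quickly after $d_1$ that $F_q'(d_1+c-c')<0$.

The function $F_q'(d)=d-h(d)$ is concave, and vanishes at $0$ with positive slope. It therefore has a unique positive zero $d^*<d_1+c-c'$, and $F_q(d^*)=A(q)>1/2$. By (P3), $d+G(q(d)^{-1/2})\le c'$ on $[0,d_1]$. Since $q$ is nondecreasing, it follows that
\[
d+G(q(d)^{-1/2})\le c\qquad\text{for }0\le d\le d^*.
\]

Define $\psi(x):=\int_0^x\{h^{-1}(y)-y\}\,dy$. At $x=h(d)$ we have
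\[
x+\psi'(x)=d,\qquad1+\psi''(x)=1/q(d),\qquad\psi'(x)=F_q'(d).
\]
Since $h(d^*)=d^*$, the inequality in (c) holds on $[0,d^*]$, and $\psi'>0$ on $(0,d^*)$. Also $\int_0^{d^*}h^{-1}=(d^*)^2-\int_0^{d^*}h$, so $\psi(d^*)=F_q(d^*)>1/2$.

Choose $x_1\in(0,d^*)$ with $\psi(x_1)>1/2$. Redefine $\psi$ to the right of $x_1$ by letting $\psi''$ move linearly to $1$ and then stay there. If this happens over a short enough interval, then $\psi'$ remains positive.
\end{proof}

We treat the two kinds of coverage together. In the unconditional case, let $r=3$ and $\theta=(\rho,\omega,\alpha)$. In the conditional case, let $r=2$ and $\theta=(\rho,\omega)$, and omit every third coordinate below. Inequalities between vectors are coordinatewise. Fix a small $\epsilon>0$, and put $\epsilon_1:=\epsilon(1+\|\theta\|_1)$. Error terms may depend on $\epsilon$, but are uniform in $\mu$.

\medskip\noindent\emph{Step 1: the menu.} Let $\beta_1,\dots,\beta_N$ enumerate the grid $\{\epsilon,2\epsilon,\dots,\lceil1/\epsilon\rceil\epsilon\}^r$. For each $j$, put $\lambda=\beta_{j2}/\beta_{j1}$ and $\kappa=\beta_{j3}/\beta_{j1}$, and let $G$ be $G_{\lambda,\kappa}$ or $G_\lambda$ as appropriate. By hypothesis, $C(G)\le\beta_j^\top\theta/\beta_{j1}$. Let $\psi_j$ and $x_j$ be given by Lemma~\ref{lem:noise} with $c=(\beta_j^\top\theta+\epsilon/2)/\beta_{j1}$.

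Put $\tau_j:=(1+\psi_j'')^{1/2}$. In the conditional case, let $t_j\equiv z$. In the unconditional case, let $t_j(x)$ be \eqref{eq:t} evaluated at $\tau=\tau_j(x)$. Both $\tau_j$ and $t_j$ are bounded and uniformly continuous. Define
\[
f_j(x):=\big(\,(x+\psi_j'(x))_+,\ \ t_j(x)\tau_j(x)/z,\ \ 2\bar\Phi(t_j(x))\,\big).
\]
This function is continuous, nonnegative, and constant on $(-\infty,0]$. By Lemma~\ref{lem:noise}(c), $\beta_j^\top f_j\le\beta_j^\top\theta+\epsilon/2$ on $(-\infty,x_j]$. Approximate $f_j$ from above by a smooth function and multiply by a cutoff. This gives a smooth, compactly supported $m_j:\RR\to[0,\infty)^r$ with
\begin{equation}\label{eq:m}
m_j\ge f_j\ \text{ on }[-1,x_j],\qquad\beta_j^\top m_j\le\beta_j^\top\theta+\epsilon\ \text{ on }\RR .
\end{equation}

For $\eta\in[0,\eta_0]^r$, define
\[
a_{j\eta}(x):=x+\eta^\top m_j(x),\qquad\psi_{j\eta}:=\psi_j\circ a_{j\eta}^{-1}.
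\]
The map $a_{j\eta}$ equals the identity outside a fixed compact set, and converges to it in $C^2$ as $\eta\to0$. We can therefore fix $\eta_0>0$ so small that $a_{j\eta}'\ge1/2$, that $1+\psi_{j\eta}''$ is bounded away from zero, and that
\begin{equation}\label{eq:pert}
a_{j\eta}(x)+\psi_{j\eta}'(a_{j\eta}(x))\le f_{j1}(x)+\epsilon,\qquad
\frac{t_j(x)}{z}\sqrt{1+\psi_{j\eta}''(a_{j\eta}(x))}\le f_{j2}(x)+\epsilon
\end{equation}
for all $j,\eta,x$. The functions $\psi_{j\eta}''$ are uniformly bounded and share a modulus of continuity. None of these objects depends on $n$.

\emph{Rule $j$} is the following selection rule. Draw $\eta$ uniformly from $[0,\eta_0]^r$. Independently, draw i.i.d.\ $U_1,\dots,U_n$ with density proportional to $e^{-b^2\psi_j}$. Put
\[
\zeta_i:=b\,a_{j\eta}(U_i),\qquad\xi_i:=Y_i+\zeta_i,
\]
and select the $k$ largest scores $\xi_i$. Ties have probability zero.

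\medskip\noindent\emph{Step 2: the winners' noise lies in $[-1,x_j]$.} Run rule $j$ with $Y$ and $\eta$ held fixed. Since $\psi_j$ is increasing on $[0,\infty)$ and $\psi_j(x_j)>1/2$, Laplace's principle gives
\[
\EE[(1+U_I)\one\{U_I>x_j\}]\le\frac nk\,\EE[(1+U_1)\one\{U_1>x_j\}]\le e^{b^2(1/2-\psi_j(x_j)+o(1))}\to0 .
\]
Next, $g(x):=(1+|x|)\one\{x<-1\}$ is nonincreasing. With the other variables fixed, $\one\{i\in\Sel\}$ is nondecreasing in $U_i$. Hence $\EE[g(U_i)\one\{i\in\Sel\}]\le\EE[g(U_i)]\,\PP(i\in\Sel)$. Summing over $i$ gives $\EE g(U_I)\le\EE g(U_1)\to0$.

Since $f_j$ grows at most linearly, \eqref{eq:m} now implies that, uniformly in $Y$ and $\eta$,
\begin{equation}\label{eq:fm}
\EE[f_j(U_I)\mid Y,\eta]\le\EE[m_j(U_I)\mid Y,\eta]+o(1).
\end{equation}

\noindent\emph{Step 3: the performance of rule $j$ varies slowly with $Y$.} This is the purpose of $\eta$. Define $v_j(y):=\EE[m_j(U_I)\mid Y=y]$ under rule $j$, and
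\[
\Psi(y,\eta):=\EE\Big[\max_{|S|=k}\ \frac1k\sum_{i\in S}\big\{y_i+bU_i+b\,\eta^\top m_j(U_i)\big\}\Big].
\]
The maximum is piecewise linear in $\eta$. In the absence of ties, its gradient is $(b/k)\sum_{i\in\Sel}m_j(U_i)$. By Fubini's theorem, the $l$th coordinate of $v_j(y)$ is therefore the average, over the other coordinates of $\eta$, of
\[
\frac{\Psi(y,\eta)|_{\eta_l=\eta_0}-\Psi(y,\eta)|_{\eta_l=0}}{b\,\eta_0}.
\]
The function $\Psi$ is $1$-Lipschitz in $y$ for the supremum norm. Hence
\begin{equation}\label{eq:lip}
\|v_j(y)-v_j(y')\|_\infty\le\frac{2}{b\,\eta_0}\,\|y-y'\|_\infty .
\end{equation}

\noindent\emph{Step 4: the choice of rule.} We pass from scalar guarantees to a vector guarantee by a minimax argument, as in \cite{Blackwell}. By \eqref{eq:m}, $v(y):=(v_1(y),\dots,v_N(y))$ always lies in the compact set
\[
\mathcal V:=\big\{v:\ 0\le v_j\le\textstyle\sup_x\|m_j(x)\|_\infty\ \text{ and }\ \beta_j^\top v_j\le\beta_j^\top\theta+\epsilon\ \text{ for all }j\big\}.
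\]
Fix $v\in\mathcal V$. For any probability vector $\beta\in\RR^r$, some grid point satisfies $\beta\le\beta_j\le\beta+\epsilon$. For this $j$,
\[
\beta^\top v_j\le\beta_j^\top v_j\le\beta_j^\top\theta+\epsilon\le\beta^\top\theta+\epsilon_1 .
\]
By von Neumann's minimax theorem, some probability vector $\pi\in\RR^N$ satisfies $\sum_j\pi_jv_j\le\theta+\epsilon_1$. After a small perturbation, $\pi$ has positive entries and satisfies $\sum_j\pi_jv_j'\le\theta+2\epsilon_1$ for all $v'$ in a neighborhood of $v$.

Cover $\mathcal V$ by finitely many such neighborhoods, and combine the corresponding vectors with a Lipschitz partition of unity. This gives a Lipschitz map $\pi(\cdot)$ from $\mathcal V$ to the probability vectors. It does not depend on $n$, its entries are bounded away from zero, and $\sum_j\pi_j(v)v_j\le\theta+2\epsilon_1$ on $\mathcal V$.

Our selection rule draws $J$ from $\pi(v(Y))$ and then applies rule $J$. By \eqref{eq:fm},
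\begin{equation}\label{eq:target}
\EE f_J(U_I)\le\theta+2\epsilon_1+o(1).
\end{equation}

\noindent\emph{Step 5: the intervals.} Let $\tilde t_j:=t_j$ in the unconditional case, and $\tilde t_j:\equiv(1+\epsilon)z$ in the conditional case. For $i\in\Sel$, report
\[
\CI_i:=\Big[\,Y_i-b\,\psi_{J\eta}'(\zeta_i/b)\ \pm\ \tilde t_J(U_i)\sqrt{1+\psi_{J\eta}''(\zeta_i/b)}\,\Big].
\]
Let $\mathcal G_i$ be generated by $J$, $\eta$, all the scores $\xi$, and $Y_{-i}$. The set $\Sel$ is $\mathcal G_i$-measurable. Given $\mathcal G_i$, the density of $Y_i$ is proportional to $\Lambda e^{-H}$, where
\[
H(y)=\frac{(y-\mu_i)^2}{2}+b^2\psi_{J\eta}\Big(\frac{\xi_i-y}{b}\Big),\qquad
\Lambda(y)=\pi_J\big(v(y,Y_{-i})\big)\cdot(a_{J\eta}^{-1})'\Big(\frac{\xi_i-y}{b}\Big).
\]
Here $(y,Y_{-i})$ denotes $Y$ with its $i$th coordinate replaced by $y$. By \eqref{eq:lip} and Steps 1 and 4, $\log\Lambda$ is $O(1/b)$-Lipschitz. Moreover,
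\[
H'(Y_i)=Y_i-b\,\psi_{J\eta}'(\zeta_i/b)-\mu_i,\qquad H''(Y_i)=1+\psi_{J\eta}''(\zeta_i/b).
\]
Lemma~\ref{lem:laplace} thus applies with $t(y)=\tilde t_J\big(a_{J\eta}^{-1}((\xi_i-y)/b)\big)$. Its constants do not depend on $\mu$, on $i$, or on the values of the conditioning variables. We obtain, uniformly,
\begin{align}
\PP(\mu_i\notin\CI_i\mid\mathcal G_i)&=\EE[2\bar\Phi(\tilde t_J(U_i))\mid\mathcal G_i]+o(1),\label{eq:cover}\\
\EE\big[\,|Z_i-b\,\psi_{J\eta}'(\zeta_i/b)|\ \big|\ \mathcal G_i\big]&=O(1).\label{eq:bias}
\end{align}

\noindent\emph{Step 6: regret and width.} Let $S^*$ index the $k$ largest means. Since $\sum_{i\in\Sel}\xi_i\ge\sum_{i\in S^*}\xi_i$,
\[
R(\mu)\le\EE[Z_I+\zeta_I]-\frac1k\sum_{i\in S^*}\EE[Z_i+\zeta_i].
\]
For fixed $i$, we have $\EE Z_i=0$ and $\EE\zeta_i\ge b\,\EE U_i=o(b)$. By \eqref{eq:bias}, $\EE Z_I=b\,\EE\psi_{J\eta}'(\zeta_I/b)+O(1)$. Combining these with \eqref{eq:pert} and \eqref{eq:target} gives
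\[
R(\mu)/b\le\EE f_{J1}(U_I)+\epsilon+o(1)\le\rho+3\epsilon_1+o(1).
\]
The same two displays give $W(\mu)\le(1+\epsilon)(\omega+3\epsilon_1)+o(1)$.

\medskip\noindent\emph{Step 7: exact coverage.} In the conditional case, the right side of \eqref{eq:cover} tends uniformly to $2\bar\Phi((1+\epsilon)z)<\alpha$. Hence \eqref{eq:cond} holds for all large $n$.

In the unconditional case, \eqref{eq:cover} and \eqref{eq:target} give $\PP_\mu(\mu_I\notin\CI_I)\le\alpha+3\epsilon_1$ for all $\mu$ and all large $n$. With probability $6\epsilon_1/\alpha$, replace the whole procedure by data thinning with $s=1$ at level $\alpha/2$. This restores \eqref{eq:uncond}, and adds only $O(\epsilon)$ to $R/b$ and to $W$, with a constant that depends only on $\theta$ and $\alpha$.

Finally, let $\epsilon=\epsilon_n$ tend to zero slowly enough, and use data thinning for the finitely many $n$ that remain. \qed

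\section{Proofs of Theorems~\ref{thm:cond} and~\ref{thm:uncond}}

Achievability requires $\rho\ge1$, by the remark after Proposition~\ref{prop:lower}. By Propositions~\ref{prop:lower} and~\ref{prop:upper}, $(\rho,\omega)$ is conditionally achievable if and only if
\[
\omega\ge\sup_{\lambda>0}\frac{C(G_\lambda)-\rho}{\lambda}.
\]
We compute $C(G_\lambda)$. For $d<c$, we have $p_c(d)=\lambda^2/(c-d)^2$ and
\[
F_{p_c}(d)=\frac{d^2}{2}-\lambda^2\Big(\log\frac{c}{c-d}-\frac dc\Big).
\]
If $c\le\lambda$, then $A(p_c)=0$. Otherwise put $u=\lambda^2/c^2\in(0,1)$. The maximum is attained at $d=c(1-u)$, and
\[
A(p_c)=\tfrac12c^2B(u),\qquad B(u):=1-u^2+2u\log u .
\]
Since $B'(u)=2(1-u+\log u)<0$, the function $B$ decreases from $1$ to $0$ on $(0,1)$. Hence $\lambda=\sqrt{u/B(u)}$ is a bijection from $(0,1)$ to $(0,\infty)$, and $C(G_\lambda)=B(u)^{-1/2}$ under this parametrization. Therefore
\[
\frac{C(G_\lambda)-\rho}{\lambda}=\frac{1-\rho\sqrt{B(u)}}{\sqrt u},
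\]
which proves \eqref{eq:frontier}. For $\rho\ge1$, the numerator is at most $1-B(u)=u^2+2u\log(1/u)$, so the supremum is finite.

As $\rho\to\infty$, the numerator is positive only if $y:=1-u\to0$. In that range $B(u)=(1+o(1))y^3/3$, so the ratio equals
\[
1+(1+o(1))\,y/2-(1+o(1))\,\rho\,y^{3/2}/\sqrt3 .
\]
The maximum of $y/2-\rho y^{3/2}/\sqrt3$ is $1/(18\rho^2)$, attained at $y=1/(3\rho^2)$. This completes the proof of Theorem~\ref{thm:cond}.

The characterization in Theorem~\ref{thm:uncond} follows directly from the same two propositions. Conditional coverage implies unconditional coverage, so $\omega_\alpha^*\le\omega^*$. For $\kappa=\lambda/(2z\varphi(z))$, \eqref{eq:CG1} and \eqref{eq:kappa} give $C(G_{\lambda,\kappa})>\lambda+\kappa\alpha$. Thus $\omega_\alpha^*(\rho)\ge1-\rho/\lambda$ for every $\lambda>0$, and so $\omega_\alpha^*\ge1$. \qed

\section{Proofs for Section~\ref{sec:limits}}

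\subsection{Proof of Proposition~\ref{prop:tail}}

Fix $\gamma\in(0,\rho^{-2})$, and choose $\delta>0$ so that $L:=\rho+3\delta$ satisfies $\gamma L^2<1$. Let $q$ be a regular profile that equals $1-\gamma$ on $[0,L]$ and then rises so quickly that $A(q)<1/2$. This is possible because $F_q(d)=\gamma d^2/2$ on $[0,L]$. Then \eqref{eq:priorcond} holds with $\epsilon=\gamma\delta^2/4$ and a small $d_0$. We use the prior of Lemma~\ref{lem:prior}.

By Lemma~\ref{lem:prior}(a) and the hypothesis with $\rho'=\rho+\delta$, we have $\PP(d_I>\rho+2\delta)\to0$. In particular, $\PP(I>n')\to0$. Parts (b) and (c) then show that $E\cap\{D_I\le L\}$ has probability tending to one. On this event, the posterior law of $\mu_I$ is within $o(1)$ of a Gaussian law with standard deviation $\tau=(1-\gamma)^{-1/2}$.

Apply \eqref{eq:NP} and \eqref{eq:kappa} with $\lambda=1$ and $\kappa=\tau/(2z\varphi(z))$. This gives $\sup_\mu W(\mu)+\kappa\alpha\ge\tau+\kappa\alpha-o(1)$. Let $\gamma\uparrow\rho^{-2}$. \qed

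\subsection{Proof of Proposition~\ref{prop:iw}}

Draw $\mu\sim N_n(0,s^2\mathbf I_n)$. Given $Y$ and the randomization, $\hat e^\top Z$ is Gaussian with mean $Q:=\hat e^\top Y/(1+s^2)$ and variance at most $1$. The conditional mean of $\hat e^\top\mu$ is $s^2Q$. The regret bound therefore gives $s^2\,\EE Q\ge sw-R_0$.

Let $M$ indicate that the interval fails to cover, so that $\EE M\le\alpha$. Put $T:=\max_{e\in\mathcal T}e^\top Y/\sqrt{1+s^2}$. Then $\EE T=w$, and $\operatorname{Var}T\le1$ by the Gaussian Poincar\'e inequality. Hence
\[
\EE[QM]\le\frac{\EE[TM]}{\sqrt{1+s^2}}\le\frac{\alpha w+\EE(T-w)_+}{\sqrt{1+s^2}}\le\frac{\alpha w}{s}+\frac12 .
\]
Whenever the interval covers, $\Delta\ge\hat e^\top Z$. Thus
\[
\EE\Delta\ \ge\ \EE[(1-M)\,\hat e^\top Z]\ \ge\ \EE Q-\EE[QM]-\EE(Q-\hat e^\top Z)_+\ \ge\ \frac{(1-\alpha)w}{s}-\frac{R_0}{s^2}-1 .
\]
Taking $s=2R_0/((1-\alpha)w)$ gives the result. \qed

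\end{document}
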